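# Classification of semistable degenerations of Fano threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the reducible simple normal crossing Fano threefolds that occur as special fibers of families with smooth total space. They form 107 deformation families, and their smoothings lie in exactly 48 of the 105 families of smooth Fano threefolds. The monodromy is nontrivial in exactly ten cases. We also show that trivial monodromy does not imply good reduction, even after a base change.

## Introduction

Let $\pi\colon X\to B\ni o$ be a flat projective morphism from a smooth variety to a curve germ. We call it a *semistable family of Fano varieties* if $-K_X$ is $\pi$-ample and $F=\pi^{-1}(o)$ is a reduced and reducible divisor with simple normal crossings (snc). Then $F$ is a *semistable degeneration* of the general fiber $X_t$.

The model for the study of such families is Kulikov's description of degenerations of K3 surfaces [Ku77]. For del Pezzo surfaces, T. Fujita [Fu90] found six possible special fibers, and Kachi [Ka07] showed that all of them occur. Tziolas [Tz15] proved that in every dimension the possible special fibers are exactly the $d$-semistable snc Fano varieties. He noted that their classification was open beyond surfaces.

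Loginov [Lo19] proved that the dual complex of $F$ is a simplex, so an $n$-dimensional $F$ has at most $n+1$ components. He showed that the degeneration with $n+1$ components is unique for $n\le3$. Loginov and Moraga [LM20] extended this to all $n$. The paper [Lo19] ends with the problem of classifying all semistable degenerations of Fano threefolds. Our main theorem solves this problem.

**Theorem A.**

1. *Semistable degenerations of Fano threefolds form exactly 107 deformation families: 92 with two components (Table 1), 14 with three components (Table 3), and one with four.*
2. *Exactly 48 of the 105 families of smooth Fano threefolds contain the general fiber of a semistable family. Those of Picard rank one are $\mathbb P^3$, the quadric, the del Pezzo threefolds $V_1,\dots,V_5$, and the threefolds of index one and genus $5$, $8$, $9$ and $12$.*
3. *The monodromy $T$ on $H^*(X_t,\mathbb Q)$ is nontrivial for exactly ten of the 107 families. All ten have two components, and the rank of $T-1$ takes every value from $1$ to $6$.*

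Loginov also asked whether the minimal model program can always turn a semistable family of Fano varieties into a smooth one. Part 3 shows that it cannot. Monodromy is not the only obstruction: see Proposition 6.1.

The possible components of $F$ are log Fano threefolds. These were classified by Maeda [Ma83]; see also [FuK14] and the table in [Lo21]. They form infinitely many families, and the difficulty is to decide which of them can be glued. We describe a component $(Y,D)$ by the restriction of the adjoint class $-K_Y-2D$ to its boundary. For two components, the main case of the gluing problem then becomes the problem of writing $-2K_D$ as a sum of two nef classes on a del Pezzo surface $D$.

Propositions 3.1 and 5.1 recover the part of Maeda's list that we need, in this form and with independent proofs. Adjunction theory was applied to log Fano pairs earlier in [LM20].

Sections 1 and 2 contain notation and preliminaries. Section 3 describes the components with irreducible boundary. Sections 4 and 5 treat degenerations with two and three components. In Section 6 we discuss good reduction and prove Theorem A.

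## 1. Notation and conventions

The ground field is $\mathbb C$.

- $Q$ is the smooth quadric threefold, $V_d$ is a del Pezzo threefold of degree $d$, and $X_{2g-2}$ is a Fano threefold of rank one, index one and genus $g$.
- $\rho$-$k$ is the $k$-th family of Picard rank $\rho$ in the Mori–Mukai list [MM81], [IP99].
- $\mathbb P(\mathcal E)$ is the bundle of one-dimensional quotients of $\mathcal E$.
- $\Phi$ is the fiber class of a morphism from a threefold to $\mathbb P^1$.
- On a del Pezzo surface, a *line* is a $(-1)$-curve, and a *conic class* is the fiber class of a conic bundle.
- On a blow-up of $\mathbb P^2$ with standard basis $h,e_1,e_2,\dots$ we put
$$f=h-e_1,\qquad f'=h-e_2,\qquad q=f+f',\qquad \kappa_j=3h-e_1-\dots-e_{9-j}.$$

Two special fibers lie in the same *deformation family* if they are joined by a chain of locally trivial deformations through $d$-semistable snc Fano varieties.

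## 2. Preliminaries

A *log Fano pair* $(Y,D)$ is a smooth projective variety with a nonzero reduced snc divisor such that $-K_Y-D$ is ample. We put
$$A=-K_Y-D,\qquad N=K_Y+2A=A-D.$$
Such a $Y$ is rationally connected, and its Mori cone is polyhedral. Each component $F_k$ of $F$ is log Fano, with boundary $D_k$ cut out by the other components. We write $A_k,N_k$ for its two classes. Every intersection of components is nonempty and irreducible [Lo19].

Suppose that $F$ is a threefold with two or three components. Let $Z$ be its triple curve, with $Z=0$ in the first case. On a double surface $W=F_j\cap F_k$, put $A_W=-K_W-Z$. Friedman's $d$-semistability condition [Fr83] says that the two normal classes of $W$ add up to $-Z$. Equivalently,
$$N_j|_W+N_k|_W=2A_W-Z. \tag{2.1}$$

Conversely, log Fano pairs with compatible identifications of their boundary components glue to an snc Fano variety $F$ [FuK14, §2]. If (2.1) holds, the line bundle $T^1_F$ is trivial on every double surface. Since $Z$ is connected, the trivializations can be rescaled to agree on it. So $T^1_F$ is trivial, and $F$ is the special fiber of a semistable family by [Tz15, Theorem 1.1]. It therefore suffices to classify the gluings that satisfy (2.1).

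**Lemma 2.2.** *A log Fano threefold $(Y,D)$ has one of the following forms.*

(a) *$(Y,A)$ is $(\mathbb P^3,\mathcal O(1))$, $(Q,\mathcal O(1))$, or a $\mathbb P^2$-bundle over $\mathbb P^1$ with $A$ tautological.*

(b) *$N=0$.*

(c) *There is a morphism $p\colon Y\to\mathbb P^1$ whose fibers are embedded by $A$ as irreducible quadrics, and $N=m\Phi$ with $m\ge1$.*

(d) *$Y$ is a $\mathbb P^1$-bundle over a smooth surface $S$, $A$ is tautological, and $N$ is the pullback of an ample class on $S$.*

(e) *There is a blow-up $\sigma\colon Y\to Y'$ of distinct points, possibly none, with $D=\sigma^*D'-\sum E_i$ and $N=\sigma^*N'$, where $N'$ is ample. The triple $(Y',D',N')$ is $(\mathbb P^3,\mathcal O(1),\mathcal O(2))$ or $(Q,\mathcal O(1),\mathcal O(1))$, or else $Y'$ is a $\mathbb P^2$-bundle over $\mathbb P^1$ and $D',N'$ have degree one on its fibers.*

*Proof.* We use the adjunction theorems of Fujita and Ionescu [Fu87], [Io86]; see also [BS95, Chapter 7]. They give (a) when $N$ is not nef. When $N$ is nef and big, they give a blow-up $\sigma$ of a smooth threefold at distinct points, with $A=\sigma^*A'-\sum E_i$ and $N'=K_{Y'}+2A'$ ample.

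In the latter case, some extremal ray of $Y'$ is positive on $D'=\sigma_*D$. It has length at least $3$, because $-K_{Y'}=N'+2D'$. Mori's classification [Mo82] and the Kobayashi–Ochiai theorem give (e).

If $N$ is nef, nonzero and not big, it defines a fibration $p$ whose general fibers are lines or quadrics with respect to $A$. Each ray contracted by $p$ has length at least $2$. By [Mo82], it gives a $\mathbb P^1$-bundle, a fibration in irreducible quadrics, or the contraction of a plane to a smooth point.

The last case is impossible. After that contraction, a limit of lines would pass through the point, and its strict transform would have nonpositive $A$-degree. So all these rays are of fiber type. Either $p$ is extremal, or there are two rays, given by the rulings of the general quadric. In the second case every fiber is $\mathbb P^1\times\mathbb P^1$. This gives (c) and (d). ∎

**Lemma 2.3.** *Let $D\neq0$ be a reduced snc divisor on a smooth projective threefold $Y$, and define $A,N$ as above. Suppose that $A|_D$ is ample, $N$ is nef, and every $N$-trivial curve meets $D$. Then $A$ is ample.*

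*Proof.* The class $A=N+D$ is positive on every curve, and $A^3\ge A^2D>0$. For large $k$, the class $kA-K_Y=(k+1)A+D$ is nef and big. By the base point free theorem $A$ is semiample, hence ample. ∎

## 3. Components with irreducible boundary

Let $D$ be a del Pezzo surface of degree $d$, and let $M\in\operatorname{Pic}D$. A *filling* of $(D,M)$ is a log Fano threefold $(Y,D)$ with $N|_D=M$.

If $M$ is nef and big, the curves orthogonal to it are disjoint lines. Let $D\to S$ be their contraction and $P\subset S$ the set of their images. We also write $M$ for the resulting ample class on $S$. In this section, $f$ denotes any conic class.

**Proposition 3.1.** *Every filling has one of the following types.*

| Type | $(D,M)$ | $Y$ | $N^3$ |
|---|---|---|---|
| P | $d=3$, $M=2K_D$ | $\mathbb P^3$ | $-8$ |
| Q | $d=4$, $M=K_D$ | $Q$ | $-2$ |
| C | $d\ge5$, $M=K_D+(d-4)f$ | $\mathbb P^2$-bundle | $2d-10$ |
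| V | $M=0$, $D\ne\mathbb P^2,\mathbb F_1$ | del Pezzo threefold | $0$ |
| G | $M=mf$, $m\ge\max(1,d-6)$ | quadric fibration | $0$ |
| S | $M$ nef and big | $\mathbb P^1$-bundle over $S$ | $0$ |
| B | $M$ nef and big, $(S,M)=(\mathbb P^2,2h)$ | $\mathrm{Bl}_P\mathbb P^3$ | $8$ |
| B | $M$ nef and big, of degree one on a ruling of $S=\mathbb F_0$ or $\mathbb F_1$ | $\mathrm{Bl}_PQ$ if $M^2=2$, otherwise $\mathrm{Bl}_P$ of a $\mathbb P^2$-bundle | $2M^2-2$ |

*All these cases occur. Fix $M$ and let $D$ vary among marked del Pezzo surfaces. Then the fillings of a given type form a connected family, except that type V has two families when $d=6$.*

*Proof.* We follow the cases of Lemma 2.2. For a conic bundle $p\colon D\to\mathbb P^1$, put $\mathcal V=p_*\mathcal O(-K_D)$. This bundle has rank $3$ and degree $d-2$. The surface $D$ lies in $\mathbb P(\mathcal V)$ with class $2A+(4-d)\Phi$, where $A$ is tautological.

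**Case (a).** The first two varieties give types P and Q. In the third, $D$ is a conic bundle. All direct images of $\mathcal O(A-D)$ vanish, so $Y=\mathbb P(\mathcal V)$ and $N=-A+(d-4)\Phi$. Ampleness of $\mathcal V$ forces $d\ge5$.

Conversely, let $d\ge5$. Then $-K_D-f$ is nef, so $H^1(\mathcal V(-1))=0$ and $\mathcal V$ has no negative summand. A trivial summand would give a section with $A$-degree $0$ and $D$-degree $4-d<0$. This section would lie in $D$, where $A$ is ample. Hence $\mathcal V$ is ample.

**Case (b).** Here $-K_Y=2A$ and $D\in|A|$. The assertion is the classification of del Pezzo threefolds [IP99].

**Case (c).** The threefold is a divisor of class $2A+(4-d)\Phi$ in $\mathbb P(\mathcal W)$, where
$$0\to\mathcal O(m)\to\mathcal W=p_*\mathcal O(A)\to\mathcal V\to0.$$
Its discriminant has degree $2(m+6-d)$. Thus $m\ge d-6$.

The group $\operatorname{Ext}^1(\mathcal V,\mathcal O(m))$ is dual to $H^0(D,-K_D-(m+2)f)$. This nonzero divisor class has anticanonical degree $d-2m-4$, which is nonpositive unless $(d,m)=(7,1)$. In that case an effective representative would be a line of $f$-degree $2$, and there is none. So the sequence splits, and $Y$ has an equation
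$$g(x)+x_0\,l(x)+c\,x_0^2=0,\qquad \deg c=2m+4-d,$$
where $g$ defines $D=\{x_0=0\}$.

The coefficients $(l,c)$ range over a vector space whose dimension is constant as $D$ varies. Indeed, $D$ is rigid for $d\ge5$, and $H^1(D,-K_D+(m+4-d)f)=0$ for $d\le4$. Smoothness is an open condition, so the family is connected.

If $\deg c\ge0$, taking $l=0$ and $c$ general gives a smooth $Y$. It is log Fano by Lemma 2.3. The only other case is $(d,m)=(7,1)$, where we take $Y=\mathbb F_1\times\mathbb P^1$ and $D$ of class $(h,1)$.

**Case (d).** Write $Y=\mathbb P(\mathcal E)$. Then $\det\mathcal E=\mathcal O(M-K_S)$. The divisor $D$ is given by a map $\mathcal O(M)\to\mathcal E$ with finitely many zeros. It is smooth exactly when the zero scheme is reduced, and then it is the blow-up of that scheme. Thus the base is the surface $S$ defined above, and we have
$$0\to\mathcal O_S(M)\to\mathcal E\to I_P(-K_S)\to0.$$

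Kodaira vanishing gives $H^1(K_S+M)=H^2(K_S+M)=0$. By the local-to-global sequence, these extensions are parametrized by $\mathbb C^P$. The middle term is locally free exactly when all coordinates are nonzero. Every such extension gives a filling, by Lemma 2.3.

**Case (e).** Since $D$ is smooth and irreducible, $D'$ is smooth and contains all the blown-up points. So $D'=S$ and the center is $P$. The cases $Y'=\mathbb P^3$ and $Y'=Q$ are immediate.

In the bundle case, put $e=M^2$. Restriction to $S$ gives
$$0\to\mathcal O(b)\to p_*\mathcal O(N')\to p_*\mathcal O_S(M)\to0,\qquad D'=N'-b\Phi.$$
Comparing $-K_{Y'}=3N'-(e+b-2)\Phi$ with $N'+2D'$ gives $b=e-2$. The quotient bundle is ample of rank $2$ and degree $e$, so its summands have degree at most $e-1$. Hence the sequence splits, and $N'$ is ample exactly when $e\ge3$. Lemma 2.3 gives the converse in all three cases. ∎

We record the cohomology of these fillings. In type G with $m>d-6$, there are $2(m+6-d)$ singular fibers, all of them cones. Monodromy around a cone exchanges the rulings, so $\rho(Y)=2$. The Euler characteristic then gives $h^{1,2}(Y)=m+5-d$. For $m=d-6$ we have $\rho(Y)=3$ and $h^{1,2}(Y)=0$. In all types other than G and V, $h^{1,2}(Y)=0$.

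The image of $\operatorname{Pic}(Y)_{\mathbb Q}$ in $\operatorname{Pic}(D)_{\mathbb Q}$ is:

- $\langle K_D,f\rangle$ in type G with $m>d-6$;
- $\operatorname{Pic}(S)_{\mathbb Q}+\mathbb QK_D$ in type S;
- the whole space in type B, except for $\mathrm{Bl}_PQ$, where it is the orthogonal complement of the difference of the two rulings of $S$.

## 4. Degenerations with two components

Let $F=F_0\cup_DF_1$ and $M_i=N_i|_D$. Condition (2.1) reads
$$M_0+M_1=-2K_D. \tag{4.1}$$
Let $\mu$ be the corank of the restriction map $\operatorname{Pic}F_0\oplus\operatorname{Pic}F_1\to\operatorname{Pic}D$.

**Lemma 4.2.** *The rank of $T-1$ equals $\mu$, and*
$$\begin{aligned}
(-K_{X_t})^3&=4d+M_0^2+M_1^2+N_0^3+N_1^3,\\
\rho(X_t)&=\rho(F_0)+\rho(F_1)-\rho(D)+\mu-1,\\
h^{1,2}(X_t)&=h^{1,2}(F_0)+h^{1,2}(F_1)+\mu.
\end{aligned}$$

*Proof.* On each component, $A=D+N$ gives
$$A^3=A^2D+AND+N^2D+N^3. \tag{4.3}$$
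Adding the two identities and using (4.1) gives the degree.

For the rest, use the weight spectral sequence of the limit mixed Hodge structure [St76]. It identifies $H^2(X_t)$ with the middle cohomology of
$$H^0(D)\to H^2(F_0)\oplus H^2(F_1)\to H^2(D).$$
The weight $3$ part of $H^3(X_t)$ is $H^3(F_0)\oplus H^3(F_1)$. The weight $2$ part is the cokernel of the second map, and $\log T$ maps the weight $4$ part isomorphically onto it. The even cohomology groups are pure, so $T$ acts trivially on them. ∎

**Theorem 4.4.** *There are exactly 92 families with two components. They are listed in Table 1.*

Each entry in the last column is one family. It gives the types of $F_0$ and $F_1$, followed by the general fiber. Anticanonical degrees are in parentheses, and $\mu$ is shown when it is nonzero. For $d=7$, the symbol $abc$ means $ah+bf+cf'$. For $d\le6$ and $M_0$ nef, the class $M_1$ is written in its own marking of $D$.

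| $D$ | $M_0$ | $M_1$ | Types and general fiber |
|---|---|---|---|
| $\mathbb P^2$ | $h$ | $5h$ | SS: 2-36 (62) |
| | $2h$ | $4h$ | SS: 2-35 (56); BS: $\mathbb P^3$ |
| | $3h$ | $3h$ | SS: 2-34 (54) |
| $\mathbb F_0$ | $(0,0)$ | $(4,4)$ | VS: $\mathbb P^3$ |
| | $(0,2)$ | $(4,2)$ | GS: 3-27 (48) |
| | $(0,3)$ | $(4,1)$ | GS: 2-29 (40); GB: $Q$ |
| | $(0,4)$ | $(4,0)$ | GG: $V_4$ |
| | $(1,1)$ | $(3,3)$ | SS: 3-31 (52); BS: $Q$ |
| | $(1,2)$ | $(3,2)$ | SS: 3-28 (48); BS: 2-34 (54) |
| | $(1,3)$ | $(3,1)$ | SS: 3-25 (44); BS: 2-33 (54); BB: $\mathbb P^3$ |
| | $(2,2)$ | $(2,2)$ | SS: 3-27 (48) |
| $\mathbb F_1$ | $2f$ | $4h$ | GS: 2-32 (48) |
| | $h$ | $3h+2f$ | SS: 2-34 (54) |
| | $h+f$ | $3h+f$ | SS: 3-30 (50); BS: 2-33 (54) |
| | $h+2f$ | $3h$ | SS: 2-31 (46); BS: $Q$ |
| | $2h$ | $2h+2f$ | SS: 2-32 (48); BS: 2-35 (56) |
| | $2h+f$ | $2h+f$ | SS: 3-28 (48) |
| $d=7$ | $000$ | $222$ | VS: 2-35 (56) |
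| | $010$ | $212$ | GS: 3-28 (48) |
| | $020$ | $202$ | GS: $V_5$ |
| | $011$ | $211$ | SS: 3-25 (44); BS: 2-30 (46) |
| | $021$ | $201$ | SS: 2-29 (40); BS: 2-31 (46) |
| | $022$ | $200$ | SS: $V_5$; SB: 2-32 (48) |
| | $100$ | $122$ | SS: 2-31 (46) |
| | $110$ | $112$ | SS: 3-24 (42); BS: 3-26 (46) |
| | $120$ | $102$ | SS: 2-27 (38); BS: 2-30 (46); BB: 2-33 (54) |
| | $111$ | $111$ | SS: 4-10 (42) |
| $d=6$ | $0$ | $2\kappa_6$ | VS: 2-32 (48); VS: 3-27 (48) |
| | $f$ | $q+\kappa_6$ | GS: 2-29 (40) |
| | $h$ | $h+\kappa_6$ | SS: 2-27 (38) |
| | $q$ | $f+\kappa_6$ | SS: 3-17 (36); BS: 3-19 (38) |
| | $2f$ | $2q$ | GS: $V_4$, $\mu=1$ |
| | $f+h$ | $h+q$ | SS: 2-26 (34); BS: 3-20 (38) |
| | $f+q$ | $f+q$ | SS: 2-25 (32), $\mu=1$; BS: 2-27 (38); BB: 3-25 (44) |
| | $2h$ | $2h$ | SS: $V_4$, $\mu=2$; BS: $V_5$; BB: 3-27 (48) |
| | $\kappa_6$ | $\kappa_6$ | SS: 5-3 (36) |
| $d=5$ | $0$ | $2\kappa_5$ | VS: $V_5$ |
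| | $f$ | $h+\kappa_5$ | GS: 2-25 (32) |
| | $h$ | $f+\kappa_5$ | SS: 2-24 (30) |
| | $q$ | $\kappa_6$ | SS: 2-21 (28); BS: 3-13 (30) |
| | $2f$ | $2h$ | GS: $V_3$, $\mu=3$; GB: $V_4$ |
| | $f+h$ | $f+h$ | SS: 2-19 (26), $\mu=2$; BS: 2-22 (30); BB: 4-6 (34) |
| | $\kappa_5$ | $\kappa_5$ | SS: 6-1 (30) |
| $d=4$ | $0$ | $2\kappa_4$ | VS: $V_4$ |
| | $f$ | $f+\kappa_4$ | GS: 2-18 (24) |
| | $h$ | $\kappa_5$ | SS: $X_{22}$ |
| | $q$ | $q$ | SS: 2-12 (20), $\mu=3$; BS: $X_{22}$; BB: 4-1 (24), $\mu=1$ |
| | $2f$ | $2f$ | GG: $V_2$, $\mu=4$ |
| | $\kappa_4$ | $\kappa_4$ | SS: 7-1 (24) |
| $d=3$ | $0$ | $2\kappa_3$ | VS: $V_3$ |
| | $f$ | $\kappa_4$ | GS: $X_{16}$ |
| | $h$ | $h$ | SS: $X_{14}$, $\mu=5$ |
| | $\kappa_3$ | $\kappa_3$ | SS: 8-1 (18) |
| $d=2$ | $0$ | $2\kappa_2$ | VS: $V_2$ |
| | $f$ | $f$ | GG: $X_8$, $\mu=6$ |
| | $\kappa_2$ | $\kappa_2$ | SS: 9-1 (12) |
| $d=1$ | $0$ | $2\kappa_1$ | VS: $V_1$ |
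| | $\kappa_1$ | $\kappa_1$ | SS: 10-1 (6) |
| $d=3$ | $2K_D$ | $-4K_D$ | PS: $\mathbb P^3$ |
| $d=4$ | $K_D$ | $-3K_D$ | QS: $Q$ |
| $d=5$ | $K_D+f$ | $-3K_D-f$ | CS: 2-34 (54) |
| $d=6$ | $K_D+2f$ | $-3K_D-2f$ | CS: 2-33 (54) |
| $d=7$ | $K_D+3f$ | $303$ | CS: $Q$ |
| $\mathbb F_0$ | $(2,-2)$ | $(2,6)$ | CS: 2-34 (54) |

*Table 1. Degenerations with two components.*

*Proof.* We solve (4.1) among the classes of Proposition 3.1.

**Case: $M_0$ is not nef.** Then $F_0$ has type P, Q or C. On $\mathbb F_1$, type C gives $M_1=6h-f$, which has no filling. In the other six cases, $M_1$ is nef and big and has only a filling of type S. These are the last six rows.

**Case: both classes are nef and $d\ge7$.** The nef cones of $\mathbb P^2$, $\mathbb F_0$, $\mathbb F_1$ and the surface of degree $7$ are generated by the bases used in the table. In these bases, $-2K_D$ is $6h$, $(4,4)$, $4h+2f$ and $222$, respectively.

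The table lists all decompositions, up to exchanging the components and the two conic classes, with four omissions. They are $M_0=0$ on $\mathbb P^2$ and $\mathbb F_1$, and $M_0$ a conic class on $\mathbb F_0$ and $\mathbb F_1$. These four classes have no filling.

**Case: both classes are nef and $d\le6$.** We may assume that $-K_D\cdot M_0\le d$. By the action of the Weyl group, there is a marking in which
$$M_0=ah-\sum b_ie_i,\qquad b_1\ge\dots\ge b_{9-d}\ge0,\qquad a\ge b_1+b_2+b_3.$$
This normal form is unique. It is a nonnegative integral combination of $f,h,q,\kappa_6,\dots,\kappa_d$, whose anticanonical degrees are $2,3,4,6,\dots,d$.

The combinations of degree at most $d$ are those in the table, together with $3f$ for $d=6$. The latter is excluded by $(-2K_D-3f)\cdot e_1=-1$. In every other case, quadratic transformations reduce $-2K_D-M_0$ to the nef class displayed under $M_1$.

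**Counting.** For each row we choose a filling on either side. Among the normal forms, type B occurs exactly for $2h$, for $q+mf$ with $m\ge0$, and for $h+mf$ with $m\ge1$. If a change of marking sends $M_0$ to $M_1$, it exchanges them by (4.1). Then SB and BS are the same family.

Each choice gives one connected family by Proposition 3.1. Different choices are distinguished by the lattice $\operatorname{Pic}D$ with its classes $K_D,M_0,M_1$, and by the numbers $N_i^3$ and $\rho(F_i)$. All of these are deformation invariants. The total is
$$4+13+9+16+16+11+8+4+3+2+6=92.$$

**The general fiber.** Lemma 4.2 and the end of Section 3 give $\mu$ and the triple $(\rho,-K^3,h^{1,2})$. Usually this triple determines the family in [MM81], [IP99]. The ambiguous cases are settled as follows.

Suppose that one component has type S with $M_i$ ample. It is a $\mathbb P^1$-bundle over $D$, and its normal bundle in $X$ has degree $-1$ on the fibers. Blowing it down gives a smooth family, so $X_t$ is a deformation of the other component. The family of $X_t$ is then read off from the description of that component in Section 3, since $\mathbb P^1$-bundle structures persist under deformation.

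Six ambiguous entries remain. For $(d,M_0)=(6,2h)$ and type BB, the class $-K_X+F_0$ is divisible by $2$ on $F$. Hence $X_t$ has index two and is of type 3-27.

For the other five, we compute the form $-K_{X_t}\cdot x\cdot y=A_0xy+A_1xy$ on classes of $D$ that extend to both components.

| Entry | Classes | Gram matrix |
|---|---|---|
| $d=7$, $021$, BS | $h,\ f'$ | $(6,5;\,5,2)$ |
| $d=7$, $120$, BS | $h,\ f'$ | $(6,6;\,6,4)$ |
| $d=7$, $120$, BB | $h,\ f'$ | $(10,7;\,7,4)$ |
| $d=6$, $f+h$, BS | $2h-e_1-e_2-e_3,\ h-e_2,\ h-e_3$ | $(6,5,5;\,5,2,4;\,5,4,2)$ |
| $d=5$, $f+h$, BS | $2h-e_2-e_3-e_4,\ 2h-e_1-\dots-e_4$ | $(10,8;\,8,4)$ |

The determinants are $-13,-12,-9,28,-24$. The determinants of the same form for the competing families are:

- $-12,-13$ for 2-30, 2-31;
- $24,28,22$ for 3-19, 3-20, 3-21;
- $-24,-21$ for 2-22, 2-24.

Passing to a sublattice of finite index multiplies the determinant by a square, so this decides four entries. Finally, 2-33 and 2-34 both have determinant $-9$. The form of 2-34 represents $2$, and the third matrix does not. ∎

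## 5. Degenerations with three components

Now the triple curve $Z$ is $\mathbb P^1$, and $A\cdot Z=2$. A log del Pezzo pair $(W,Z)$ with irreducible boundary is one of the following [Ma83, §3], [Lo19]. The subscript is $\ell=Z^2$.

- $\Pi_1$ and $\Pi_4$: the plane with a line or a conic.
- $\Sigma_\ell$ for $\ell\le0$: the surface $\mathbb F_{-\ell}$ with a minimal section.
- $\Sigma_1$: the surface $\mathbb F_1$ with a section of class $h$.
- $\Sigma_2$: the surface $\mathbb F_0$ with the diagonal.

A *ruling* of $\Sigma_\ell$ will mean one for which $Z$ is a section. It is unique unless $\ell=2$.

Let $(Y,W+W')$ be a log Fano threefold, with $Z=W\cap W'$ of self-intersection $\ell$ on $W$ and $\ell'$ on $W'$. Put
$$n=N\cdot Z=2-\ell-\ell'.$$
Write $\nu,\nu'$ for the degrees of $N$ on rulings of $W,W'$. On $\Sigma_2$, a condition on $\nu$ refers to one of the two rulings.

**Proposition 5.1.** *The pair $(Y,W+W')$ has one of the types in Table 2. In types 4 and 6–10, the stated data are always realized, by a connected family of pairs. The same holds for type 5 with boundary $(\Pi_4,\Sigma_{-2})$.*

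| Type | $Y$ | $W,\ W'$ | Conditions |
|---|---|---|---|
| 1 | $\mathbb P^3$ | $\Pi_4,\Sigma_2$ | $N=-2A$ |
| 2 | $Q$ | $\Sigma_2,\Sigma_2$ | $N=-A$ |
| 3 | $\mathbb P^2\times\mathbb P^1$ | $\Pi_4,\Sigma_0$ | $\nu'=0$ |
| 4 | $\mathbb P^2$-bundle | $\Sigma_\ell,\Sigma_{\ell'}$ | $\nu=\nu'=-1$, $\ell+\ell'\le3$ |
| 5 | del Pezzo threefold | $\ell+\ell'=2$ | $N=0$ |
| 6 | $W\times_{\mathbb P^1}W'$ | $\Sigma_\ell,\Sigma_{\ell'}$ | $\nu=\nu'=0$, $n>0$ |
| 7 | quadric fibration | $\Sigma_2,\Sigma_0$ | $N\vert_W=0$, $\nu'\ge1$ |
| 8 | $\mathbb P^1$-bundle | any, $\Sigma_{\ell'}$ | $N\vert_W$ nef and big, $n>0$, $\nu'=0$ |
| 9 | $\mathrm{Bl}_{\rm pt}Q$ | $\Pi_4,\Sigma_{-2}$ | $\nu'=1$ |
| 10 | $\mathbb P^2$-bundle, blown up in at most one point | $\Pi_1$ or $\Sigma_1$, $\Sigma_0$ | $N\vert_W=h$, $\nu'\ge1$ |

*Table 2. Components with two boundary surfaces. The class $N$ is nef in types 5–10.*

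*Proof.* We again follow Lemma 2.2. In cases (c)–(e), ampleness in the converse constructions follows from Lemma 2.3.

**Case (a).** The varieties $\mathbb P^3$ and $Q$ give types 1 and 2. On a $\mathbb P^2$-bundle, the relative degrees of $W,W'$ are $(0,2)$ or $(1,1)$.

In the first case, $Z$ is a conic in the fiber $W$ and is itself a fiber of $W'$. So $W'=\Sigma_0$ and $Y=\mathbb P(\mathcal O(1)^3)$. This is type 3.

In the second case, both surfaces are subbundles and $\nu=\nu'=-1$. The bundle $p_*\mathcal O(A)$ is the fiber product of $p_*\mathcal O(A_W)$ and $p_*\mathcal O(A_{W'})$ over $\mathcal O_Z(2)$, so the boundary determines it. It is an extension of the ample bundle $p_*\mathcal O(A_W)$ by $\mathcal O(2-\ell')$, and symmetrically. It is therefore ample unless $\ell=\ell'=2$, when its degree is $2$. This gives type 4 and its existence.

**Case (b).** Here $n=0$, which gives type 5. For $(\Pi_4,\Sigma_{-2})$ we have $A^3=1+6=7$. Thus $Y=\mathrm{Bl}_{\rm pt}\mathbb P^3$. The boundary is the exceptional plane together with the strict transform of a quadric cone with vertex at that point.

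**Case (c).** If both surfaces are horizontal, they cut lines of opposite rulings on the general quadric. Monodromy cannot then exchange the rulings, so there are no singular fibers. This gives type 6.

Otherwise $W$ is a fiber, $W'=\Sigma_0$ and $\nu'=m$. Restriction to $W'$ shows that $p_*\mathcal O(A)=\mathcal O(1)^3\oplus\mathcal O(m+1)$. After completing the square, the equation of $Y$ is $g(x)+cx_0^2=0$. Here $g$ is a constant nondegenerate form and $c$ has $2m$ simple zeros. This is type 7.

**Case (d).** One surface, say $W$, maps birationally to $S$, and $W'$ is vertical. Since $Z$ is irreducible, it maps isomorphically to a curve in $S$ avoiding the blown-up set $P$. So $n>0$ and $\nu'=0$. Now $Y=\mathbb P(\mathcal E)$, where
$$0\to\mathcal O_S(N+Z)\to\mathcal E\to I_P(-K_S-Z)\to0.$$
Kodaira vanishing and two restrictions to $Z$ give
$$H^1(S,K_S+N+2Z)\cong H^1(Z,\mathcal O(-\ell')),\qquad H^2(S,K_S+N+2Z)=0.$$

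For $\ell'\le1$, the locally free extensions are parametrized by $(\mathbb C^*)^P$, and each gives $W'=\Sigma_{\ell'}$. For $\ell'=2$ we have $\ell<0$, so $P$ is empty. The extension space is then one-dimensional, and $W'=\Sigma_2$ exactly when the extension is nonsplit. This is type 8.

**Case (e).** If $D'$ is smooth, then $D$ is irreducible. So either $D'$ is a quadric cone in $Q$, or it is the union of a subbundle and one fiber in a $\mathbb P^2$-bundle. The boundary surfaces have Picard rank at most $2$.

For the cone, this forces the blow-up to be at the vertex alone. We obtain type 9.

In the bundle case, no point of $Z$ is blown up, since that would create a third boundary component. The horizontal surface has $Z^2=0$, so it is $\Sigma_0$ and contains no blown-up point. At most one point of the plane fiber is blown up. The canonical class computation of Section 3 gives
$$Y'=\mathbb P\bigl(\mathcal O(\nu')^2\oplus\mathcal O(2\nu')\bigr),$$
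with $N'$ tautological. This is type 10. ∎

We shall repeatedly use the following consequence of Table 2.

$(*)$ *If $n\ge2$ and $N$ is nef and big on one boundary surface, then $N$ has degree zero on a ruling of the other.*

Let $F=F_1\cup F_2\cup F_3$. For $\{i,j,k\}=\{1,2,3\}$, put $W_i=F_j\cap F_k$, and let $\ell_i$ be the self-intersection of $Z$ on $W_i$. Intersecting (2.1) with $Z$ and with the rulings shows that it is equivalent to
$$\ell_1+\ell_2+\ell_3=0,\qquad (N_j+N_k)\cdot\Gamma_i=1 \text{ for each ruling }\Gamma_i\text{ of }W_i. \tag{5.2}$$
In particular, $n_k=N_k\cdot Z=2+\ell_k$. Order the components so that $\ell_1\ge\ell_2\ge\ell_3$. When the rulings exist, put
$$x=N_3\cdot\Gamma_2,\qquad y=N_2\cdot\Gamma_3,\qquad z=N_3\cdot\Gamma_1.$$

**Theorem 5.3.** *There are exactly 14 families with three components. They are listed in Table 3. In each of them, $H^3(X_t,\mathbb Q)=0$.*

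| No. | $W_1,W_2,W_3$ | $(x,y)$ | Types of $F_1,F_2,F_3$ | $(\rho,-K^3)$ of $X_t$ |
|---|---|---|---|---|
| 1 | $\Pi_4,\Sigma_{-2},\Sigma_{-2}$ | $(1,1)$ | 6, 9, 9 | $(1,54)$ |
| 2 | | $(1,0)$ | 8, 5, 9 | $(1,64)$ |
| 3 | $\Sigma_2,\Sigma_0,\Sigma_{-2}$ | $(-1,1)$ | 8, 8, 4 | $(1,64)$ |
| 4 | | $(1,0)$ | 8, 8, 7 | $(1,54)$ |
| 5 | $\Sigma_2,\Sigma_{-1},\Sigma_{-1}$ | $(2,2)$ | 4, 8, 8 | $(1,54)$ |
| 6 | | $(1,1)$ | 6, 8, 8 | $(2,48)$ |
| 7 | | $(1,0)$ | 8, 6, 8 | $(2,54)$ |
| 8 | $\Pi_1,\Sigma_0,\Sigma_{-1}$ | $(1,0)$ | 8, 8, 10 | $(1,64)$ |
| 9 | $\Sigma_1,\Sigma_0,\Sigma_{-1}$, with $z=0$ | $(1,0)$ | 8, 8, 8 | $(2,54)$ |
| 10 | $\Sigma_1,\Sigma_0,\Sigma_{-1}$, with $z=1$ | $(2,2)$ | 4, 8, 10 | $(1,64)$ |
| 11 | | $(1,1)$ | 6, 8, 10 | $(2,54)$ |
| 12 | | $(1,0)$ | 8, 6, 10 | $(2,56)$ |
| 13 | | $(0,1)$ | 8, 8, 8 | $(1,54)$ |
| 14 | $\Sigma_0,\Sigma_0,\Sigma_0$, with $z=0$ | $(1,0)$ | 8, 8, 8 | $(2,54)$ |

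*Table 3. Degenerations with three components.*

*Proof.* Suppose first that $\ell_2>0$. Then $F_3$ has type 1, 2, 4 or 5. So $N_3$ has nonpositive degree on every ruling of $W_1$ and $W_2$, and degree $0$ or $-1$ in the case of $\Sigma_1$. Since $n_1,n_2\ge3$, condition (5.2) shows that $N_2|_{W_1}$ and $N_1|_{W_2}$ are ample. By $(*)$, both $N_1$ and $N_2$ vanish on $\Gamma_3$. This contradicts (5.2).

Hence $\ell_2\le0$, and $W_2,W_3$ each have a unique ruling. The component $F_1$ has ruling degrees $(1-x,1-y)$ and type 4, 6 or 8. Therefore
$$(x,y)=(2,2)\quad\text{or}\quad\max(x,y)=1. \tag{5.4}$$
If $W_1=\Pi_4$, then $n_2$ and $n_3$ are even. This leaves six triples $(\ell_1,\ell_2,\ell_3)$.

**Case $(4,0,-4)$.** The component $F_3$ has type 3 and $F_2$ has type 8. So $x=y=0$, contrary to (5.4).

**Case $(4,-2,-2)$.** Both $F_2$ and $F_3$ have type 5 or 9. So $x,y\in\{0,1\}$. Up to symmetry we obtain Nos. 1 and 2.

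**Case $(2,0,-2)$.** If $F_3$ has type 4, then $x=-1$, and $y=1$ by (5.4). This is No. 3. Otherwise $F_3$ has type 5 or 7. Then $N_3|_{W_1}=0$, so $N_2|_{W_1}$ is ample. By $(*)$ and (5.4), we have $y=0$ and $x=1$. This is No. 4.

**Case $(2,-1,-1)$.** If one of $F_2,F_3$ has type 4, the two restrictions to $W_1$ have bidegrees $(-1,2)$ and $(2,-1)$. Then both components have type 4 and $x=y=-1$, contrary to (5.4). So $N_2$ and $N_3$ are nef, and they restrict to the two ruling classes of $W_1$. In particular, $x,y\ge0$. Up to symmetry we obtain Nos. 5–7.

**Case $(1,0,-1)$.** If $W_1=\Pi_1$, then $(*)$ gives $y=0$, hence $x=1$. This is No. 8.

If $W_1=\Sigma_1$, then $F_3$ has type 4 or $N_3$ is nef, so $z\in\{-1,0,1\}$. For $z\le0$, the class $N_2|_{W_1}$ is nef and big, so again $(x,y)=(1,0)$. This excludes $z=-1$, which would force $x=-1$, and gives No. 9. For $z=1$, both $N_2$ and $N_3$ are nef. The four nonnegative solutions of (5.4) give Nos. 10–13.

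**Case $(0,0,0)$.** After exchanging $F_2$ and $F_3$ if necessary, $N_2\cdot\Gamma_1>0$. Then $(*)$ gives $y=0$, so $x=1$. Applying $(*)$ to $F_3$ gives $z=0$. This is No. 14.

**Existence and connectedness.** All the listed components exist and vary in connected families by Proposition 5.1. Parametrize $Z$ in each component. Every automorphism of $Z$ extends to $W_i$, so the required gluings exist.

The group of automorphisms of $W_i$ fixing $Z$ pointwise is connected, except for $\Sigma_2$. There it is generated by the exchange of the rulings. In Nos. 3 and 5–7, condition (5.2) determines how the rulings are matched. In No. 4, the exchange lifts to the split $\mathbb P^1$-bundle $F_2\to W_1$, acting trivially over $Z$. So each row is one connected family. The rows are distinguished by their numerical data.

**The general fiber.** All the listed components have $H^3=0$. By the weight spectral sequence, $H^3(X_t,\mathbb Q)=0$ will follow from exactness in the middle of
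$$H_2(Z)\to\bigoplus H_2(W_i)\to\bigoplus H_2(F_k),$$
with rational coefficients.

Take classes $\gamma_i\in H_2(W_i)$ whose images agree in each component. Outside Nos. 5 and 10, the space $H_2(F_1)$ has basis $Z,\Gamma_2,\Gamma_3$. So $\gamma_2$ and $\gamma_3$ are the same multiple of $Z$. The map $H_2(W_1)\to H_2(F_2)$ is injective, so $\gamma_1$ is that multiple too. In Nos. 5 and 10, the same argument applies with the indices 1 and 2 exchanged. This proves exactness.

The Euler characteristic of $X_t$ equals that of the smooth locus of $F$. Together with (4.3), this gives
$$\rho(X_t)=\sum\rho(F_k)-\sum\rho(W_i)-1,$$
$$(-K_{X_t})^3=\sum_i(4A_{W_i}^2-2)+\sum_k(N_k^2D_k+N_k^3).$$
Here $N^3$ is $2n+2$ in type 4, $2$ in type 9, $4\nu'$ in type 10, and zero in types 5–8. On $\Sigma_\ell$, a class with degrees $n$ on $Z$ and $\nu$ on a ruling has square $2n\nu-\ell\nu^2$. These formulas give the last column. ∎

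## 6. Monodromy and good reduction

For K3 surfaces, trivial monodromy implies good reduction [Ku77]. The analogous statement fails for semistable families of Fano threefolds.

**Proposition 6.1.** *Let $F$ be of type GG with $D=\mathbb F_0$. A semistable family with special fiber $F$ has trivial monodromy. After no finite base change does its generic fiber admit a smooth projective model.*

*Proof.* Here $\mu=0$, the general fiber is $V_4$, and $h^{1,2}(F_0)=h^{1,2}(F_1)=1$. Since $H^3(D)=0$, the map $H^3(F,\mathbb Z)\to H^3(F_0,\mathbb Z)\oplus H^3(F_1,\mathbb Z)$ is surjective. Its kernel is finite because $\mu=0$.

Modulo torsion, specialization therefore embeds this orthogonal sum in $H^3(X_t,\mathbb Z)$. Both lattices are unimodular of rank four, so they coincide. The limit of the intermediate Jacobians is thus a product of two elliptic curves with the product polarization.

The special fiber of a smooth projective model would have $b_2=1$ and $(-K)^3=32$. It would therefore be a smooth intersection of two quadrics. Its intermediate Jacobian is the Jacobian of a smooth curve of genus two [Re72], which is indecomposable as a principally polarized abelian variety. This is a contradiction. ∎

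*Proof of Theorem A.* By [Lo19], the special fiber has at most four components. With four components it is unique, and its general fiber is $\mathbb P^3$ [Lo19], [LM20, Theorem 1.2]. Theorems 4.4 and 5.3 now give $92+14+1=107$ families.

Table 3 produces no general fiber outside Table 1. The families that occur are:

- rank one: $\mathbb P^3,Q,V_1,\dots,V_5,X_8,X_{14},X_{16},X_{22}$;
- rank two: Nos. 12, 18, 19, 21, 22, 24–27, 29–36;
- rank three: Nos. 13, 17, 19, 20, 24–28, 30, 31;
- rank four: Nos. 1, 6, 10;
- the products of $\mathbb P^1$ with a del Pezzo surface of degree at most $6$.

Their number is $11+17+11+3+6=48$.

Monodromy is unipotent and has finite order on the even cohomology of a Fano threefold, so it can be nontrivial only on $H^3$. This group vanishes when $F$ has three or four components. By Lemma 4.2, the families with nontrivial monodromy are exactly the ten entries of Table 1 with $\mu>0$. ∎

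Two related problems are left open here.

**Question 6.2.** Which of the 97 families with trivial monodromy admit a smooth projective model after a finite base change?

**Problem 6.3.** For $n\ge4$, classify the semistable degenerations of Fano $n$-folds with $n-1$ or $n$ components.
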